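\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand\phi{\varphi}
\newcommand\bk{{\mathbf k}}
\newcommand\Q{{\mathbf Q}}
\newcommand\Z{{\mathbf Z}}
\renewcommand\P{{\mathbf P}}
\renewcommand\S{{\mathbf S}}
\renewcommand\O{{\mathcal O}}
\newcommand\cN{{\mathcal N}}
\newcommand\cF{{\mathcal F}}
\newcommand\fm{{\mathfrak m}}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\diag{diag}

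\title[Hilbert geometries for all $p$-adic linear groups]{Beyond the $p$-adic hyperbolic disc: a Hilbert geometry for every linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Guilloux \cite{guilloux} defined convex sets and their Hilbert distance over a non-archimedean local field $\bk$. He constructed hyperbolic discs, which are open convex sets with a transitive action of $\PGL(2,\bk)$. He also projected discs quasi-isometrically onto the tree of this group and determined their automorphisms. His paper ends by asking whether the theory of divisible convex sets has a $p$-adic counterpart.

We show in this paper that $\PGL(2,\bk)$ may be replaced by \emph{any} closed subgroup $\Gamma$ of any $\PGL(n,\bk)$, over any such field. There is an open proper convex set on which $\Gamma$ acts properly and cocompactly, and on which the product of $\Gamma$ with a compact group is transitive (theorem \ref{the:main}). For a semisimple group, this set is equivariantly quasi-isometric to the Bruhat--Tits building. The class of groups cannot be enlarged. In particular, the groups which divide a convex set over $\bk$ are exactly the discrete linear groups over $\bk$ (corollary \ref{cor:groups}). Nor can the compact factor be removed: in characteristic zero, $\PGL(n,\bk)$ alone has a transitive algebraic action on such a set exactly when $n\leq4$ (proposition \ref{prop:sharp}). Finally we control the automorphisms. For every adjoint semisimple group $G$ without anisotropic factor, we find a convex set whose projective automorphism group is cocompact and is exactly $G(\bk)$, or exactly a prescribed uniform lattice (theorem \ref{the:exact}). Over $\Q_p$, no other bijection of this set preserves its convex subsets (theorem \ref{the:rigid}).

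The real situation is very different. There, a dividing group is finitely presented, and only a short list of simple Lie groups comes from symmetric convex sets (see \cite{benoist}). The definition of the Hilbert distance by duality has been developed by Falbel, Guilloux and Will \cite{fgw}. Flamm and Parreau \cite{fp} study Hilbert geometries over ordered valued fields. Over a real closed non-archimedean field, they recover the building of $\SL(n)$ from the cone of positive definite matrices. Our fields cannot be ordered, and their quadratic forms in five variables are all isotropic, so that this model is not available. We use forms of high degree instead, at the price of a large dimension.

\tableofcontents

\section{Convex sets over a local field}

Throughout, $\bk$ is a non-archimedean local field of any characteristic. We write $\O$ for its ring of integers, $\varpi$ for a uniformizer, $p$ for the residual characteristic and $q=|\varpi|^{-1}$ for the order of the residue field. The norm of a vector or of a matrix is the largest absolute value of its entries.

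We fix an open subgroup $H$ of finite index in $\bk^*$, which plays the role of the positive numbers. Openness is no restriction, since otherwise no linear form could map a non-empty open set into $H$. Let $\delta<1$ be the largest element of $|\bk^*|$ such that
\begin{equation}\label{eq:delta}
h\in H,\ |z|\leq\delta|h|\quad\Longrightarrow\quad h+z\in H.
\end{equation}
We also fix $\sigma\in H$ with $|\sigma|\leq\delta$.

\subsection{Convexity and Hilbert distance}

The following definitions come from \cite[section 3]{guilloux}. The $H$-sphere of a finite-dimensional vector space $W$ is $\S_H(W)=(W\setminus\{0\})/H$. We identify its subsets with $H$-invariant cones in $W\setminus\{0\}$. The dual $\Omega^\circ$ of a subset $\Omega$ consists of the non-zero linear forms which map $\Omega$ into $H$. The set $\Omega$ is \emph{convex} if $\Omega=\Omega^{\circ\circ}$, that is, if it is an intersection of sets $\{\psi\in H\}$. It is \emph{proper} if $\Omega^\circ$ spans $W^*$. For brevity, a non-empty open proper convex set is called a \emph{domain}. A domain projects homeomorphically onto an open subset of $\P(W)$. Its stabilizer in $\GL(W)/H$ is denoted by $\Aut(\Omega)$.

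For $x,y$ in a domain $\Omega$, consider the cross-ratios
$$[\psi,\psi',x,y]=\frac{\psi(y)\psi'(x)}{\psi(x)\psi'(y)},\qquad \psi,\psi'\in\Omega^\circ.$$
The Hilbert distance $d_\Omega(x,y)$ is the Haar measure in $\bk^*$ of the smallest set $\{z:|z-1|\leq r,\ |z^{-1}-1|\leq r\}$ containing all of them. We give measure $1$ to $\O^*$. If $q^{h_\Omega(x,y)}$ is the largest absolute value of a cross-ratio, then
\begin{equation}\label{eq:dh}
2h_\Omega\leq d_\Omega\leq 2h_\Omega+1.
\end{equation}
Measuring inside $H$ instead, as is done for the discs in \cite{guilloux}, only multiplies $d_\Omega$ by a constant, up to a bounded error.

We will often use the following observation. If $\Lambda$ is a lattice and a linear form $\psi$ has no zero on $x+\Lambda$, then
\begin{equation}\label{eq:nozero}
|\psi(u)|<|\psi(x)|\quad\text{for all }u\in\Lambda.
\end{equation}

\subsection{Every domain lies over a building}

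The vertices of the building of $\PGL(W)$ are the homothety classes of ultrametric norms on $W$ with values in $|\bk|$ \cite{gi}. Their distance in the $1$-skeleton is
$$\dist(\nu,\nu')=\log_q\big(\sup(\nu/\nu')\cdot\sup(\nu'/\nu)\big).$$
For the standard vertex $o$ of the building of $\PGL(n,\bk)$, this gives $\dist(o,go)=\log_q(\|g\|\,\|g^{-1}\|)$. The next proposition imitates the order-unit norms of a real cone.

\begin{proposition}\label{prop:building}
Let $\Omega\subset\S_H(W)$ be a domain. There is a locally constant $\Aut(\Omega)$-equivariant map $x\mapsto\nu_x$ from $\Omega$ to the vertices of the building of $\PGL(W)$ such that $\dist(\nu_x,\nu_y)=h_\Omega(x,y)$. The group $\Aut(\Omega)$ is identified with a closed subgroup of $\PGL(W)$, and it acts properly on $\Omega$.
\end{proposition}

\begin{proof}
Put $\nu_x(u)=\sup_{\psi\in\Omega^\circ}|\psi(u)/\psi(x)|$. This is finite by \eqref{eq:nozero}, and it is a norm because $\Omega$ is proper. We have $\nu_x(u)\leq\nu_x(y)\nu_y(u)$, with equality for $u=y$. Hence $\dist(\nu_x,\nu_y)=\log_q(\nu_x(y)\nu_y(x))=h_\Omega(x,y)$. If $\nu_x(y-x)<1$, then $|\psi(y)|=|\psi(x)|$ for all $\psi\in\Omega^\circ$, so $\nu_y=\nu_x$. Equivariance is clear.

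If $g_i\to g$ in $\GL(W)$ and $B$ is a ball, then $g_iB=gB$ for large $i$. So the stabilizer of any open set is closed. A homothety preserving $\Omega$ has its ratio in $H$, since $\Omega^\circ\neq\emptyset$. Thus the finite covering $\GL(W)/H\to\PGL(W)$ embeds $\Aut(\Omega)$ as a closed subgroup. Its action on the vertices is proper, hence so is its action on $\Omega$.
\end{proof}

\subsection{Finite unions of small balls}

Small balls around linearly independent vectors have a convex union, provided that their shape is adapted to $H$. The right shape is
$$\fm=\{r\in\bk : 1+br\in H\text{ for all }b\in H\cap\O\}.$$

\begin{lemma}\label{lem:m}
The set $\fm$ is an additive group. We have $\sigma\O\subset\fm\subset\varpi\O$ and $1+\fm\subset H$.
\end{lemma}

\begin{proof}
The inclusions $\sigma\O\subset\fm$ and $1+\fm\subset H$ are clear. Let $r\in\fm$. If $h\in H$ and $|h|\geq1$, then $h+r\in H$. The same holds for all points of the ball of radius $\delta|h|$ around $h$. So $H$ contains the ball of this radius around $h+r$, and the maximality of $\delta$ gives $|h+r|\geq|h|$.

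Take $h\in H\cap\O^*$. The sequence $|h+jr|$, $j\geq0$, is non-decreasing, and $h+p^lr$ tends to $h$. So the sequence is constant. Thus $r\in\O$, and translation by the residue of $r$ preserves the image of $H\cap\O^*$ in the residue field. This image has cardinality prime to $p$, so $r\in\varpi\O$.

For $r,r'\in\fm$ and $b\in H\cap\O$, the element $1+br$ is now a unit in $H$, and
$$1+b(r+r')=(1+br)\Big(1+\frac{b}{1+br}\,r'\Big)\in H.$$
Hence $\fm$ is stable under addition. As $\O/\sigma\O$ is finite, $\fm$ is a group.
\end{proof}

\begin{lemma}\label{lem:balls}
Let $W=\bigoplus_{a\in X}\bk v_a\oplus W'$, with $X$ finite and non-empty, and let $\Lambda'$ be a lattice in $W'$. Put $J=\bigoplus_a\sigma^2\fm\, v_a\oplus\Lambda'$. Then
$$\cN=\bigcup_{a\in X}H\,(v_a+J)$$
is a domain.
\end{lemma}

\begin{proof}
Call a linear form $\psi$ admissible if the numbers $h_a=\psi(v_a)$ belong to $H$ and
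$$|\sigma|^2\max|h_a|\leq\min|h_a|,\qquad \sup_{\Lambda'}|\psi|\leq\delta\min|h_a|.$$
The group $\fm$ is stable under multiplication by $H\cap\O$ and contains the ball of radius $\delta$. So an admissible form maps $v_a+J$ into $h_a(1+\fm)\subset H$. The admissible forms make up a non-empty open set, hence $\cN$ is proper. It is clearly open.

Let $x=\sum x_av_a+x'$, with $x'\in W'$, be mapped into $H$ by all admissible forms. We must show that $x\in\cN$. We first use forms vanishing on $W'$. The $x_a$ are not all zero; let $x_{a_0}$ have the largest absolute value. Taking $h_{a_0}=1$ and all other $h_a$ equal to $\sigma$, we get $x_{a_0}\in H$ by \eqref{eq:delta}. So we may assume $x_{a_0}=1$.

Fix $b\neq a_0$. For $h,t\in H$, the choice
$$h_b=h,\qquad h_a=t\ \ (a\neq a_0,b),\qquad h_{a_0}=1-t\sum_{a\neq a_0,b}x_a$$
gives $\psi(x)=1+hx_b$. It is admissible if $t=\sigma$ and $|\sigma|\leq|h|\leq|\sigma|^{-1}$. So $1+hx_b\in H$ for these $h$, and also for smaller $h$ by \eqref{eq:delta}. This means that $x_b\in\sigma\fm$. In particular $|x_b|\leq\delta$ for every $b\neq a_0$. Knowing this, the choice $t=1$ and $1\leq|h|\leq|\sigma|^{-2}$ is admissible too, and the same argument gives $x_b\in\sigma^2\fm$.

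Finally take all $h_a$ equal to $1$, so that $\psi(x)=u+\psi(x')$ with $u=\sum x_a\in H\cap\O^*$. If $x'\notin\Lambda'$, then $\psi(x')$ can be any element of absolute value at most $q\delta$. This contradicts the maximality of $\delta$. Hence $x\in v_{a_0}+J$.
\end{proof}

\section{Looking for a convex orbit}\label{sec:orbit}

Fix $n\geq2$ and let $M$ be the algebra of $n\times n$ matrices over $\bk$. We look for a representation of the multiplicative monoid $M$ in which the matrices of norm $1$ send a given vector into finitely many small balls, arranged as in lemma \ref{lem:balls}. The singular matrices will account for the behaviour at infinity.

\subsection{Two models}

Let $\bk'/\bk$ be a finite unramified extension, with ring of integers $\O'$, and let $j\geq1$. We consider an $M$-module $Y$ and a vector $w\in Y'=Y\otimes\bk'$ of one of the two following kinds.
\begin{itemize}
\item \emph{First model:} $Y=M$, $\bk'=\bk$, $j=1$, and $w$ is the identity matrix.
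\item \emph{Second model:} $Y=\bk^n$, and the coordinates of $w$ are elements of $\O'$ whose residues are linearly independent over $\O/\varpi\O$.
\end{itemize}
In both cases $\|Aw\|=\|A\|$ for all $A\in M$. The first model will give transitivity. The second, where $w$ is a point of Drinfeld's space \cite{drinfeld}, will give control of the automorphisms.

Two vectors $y,y'$ of norm $1$ in $Y'$ are called equivalent if $y'\equiv u\,\tau(y)$ modulo $\varpi^j$ for some $u\in\O'^*$ and $\tau\in\Gal(\bk'/\bk)$. Let $X$ be the finite set of classes of the vectors $Aw$ with $\|A\|=1$, and let $e$ be the class of $w$. The monoid $M(\O)$ of integral matrices acts on $X\cup\{0\}$: a matrix $B$ fixes $0$, and sends the class of $y$ to the class of $By$ if $\|By\|=1$, and to $0$ otherwise.

\begin{lemma}\label{lem:forms}
For every sufficiently divisible integer $N$, there are forms $P_a$ $(a\in X)$ of degree $N$ on $Y$, with coefficients in $\bk$, such that for all $y\in Y'$ of norm $1$,
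$$P_a(y)\in1+\sigma^3\O'\ \text{ if }y\in a,\qquad P_a(y)\in\sigma^3\O'\ \text{ if }y\notin a.$$
\end{lemma}

\begin{proof}
Let $d=\dim Y$. The norm form of the unramified extension of degree $d$ of $\bk'$, in an integral basis, is a form $F$ on $Y'$ with $|F(y)|=\|y\|^d$. The functions $R/F^l$, where $l\geq1$ and $R$ is a form of degree $dl$ over $\bk'$, make up a unital algebra of continuous functions on the compact space $\P(Y')$. This algebra separates points, so it is dense, by Kaplansky's version of the Stone--Weierstrass theorem \cite{kaplansky}.

Approximating the characteristic function of $a$, we find $R$ with $|R|=1$ on $a$ and $|R|<1$ on the other vectors of norm $1$. The product $R_a$ of the Galois conjugates of $R$ has the same property, and has coefficients in $\bk$. Take $P_a=R_a^{N/\deg R_a}$, where the exponent is a large multiple of the order of $(\O'/\sigma^3\O')^*$.
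\end{proof}

We fix such an $N$, divisible by $q-1$ and by the index of $H$, and so large that $q^{-N/n}\leq|\sigma|^3$.

Let $W$ be the dual of the space of forms of degree $N$ on $Y$. It is spanned by the evaluations $\ev_y$, $y\in Y$. The monoid $M$ acts on it by $(\rho(A)x)(P)=x(P\circ A)$. A non-zero scalar $\lambda$ acts by $\lambda^N\in H$, so $\rho$ induces a homomorphism $\PGL(n,\bk)\to\GL(W)/H$. It is injective, since $\rho(g)\ev_y=\ev_{gy}$.

Choose $c\in\O'$ with $\Tr_{\bk'/\bk}(c)=1$, and define $v\in W$ by
$$v(P)=\Tr_{\bk'/\bk}\big(c\,P(w)\big).$$
For $A\in M(\O)$ and $a\in X$, lemma \ref{lem:forms} gives
\begin{equation}\label{eq:cong}
(\rho(A)v)(P_a)\equiv\begin{cases}1&\text{if }Ae=a\\0&\text{otherwise}\end{cases}\pmod{\sigma^3\O}.
\end{equation}
The vectors $\rho(A)v$ span $W$. In the first model they are the $\ev_A$. In the second, if $A$ has norm $1$ and image $\bk y$, then $\rho(A)v$ is a multiple of $\ev_y$, non-zero by \eqref{eq:cong}.

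\subsection{The cells}

For $a\in X$, choose $A_a\in M(\O)$ with $A_ae=a$, taking $A_e=1$. Put $v_a=\rho(A_a)v$ and $v_0=0$. Let $\Lambda$ be the $\O$-module generated by the vectors
$$\sigma^3v_a\quad(a\in X),\qquad\rho(A)v-v_{Ae}\quad(A\in M(\O)).$$
It is bounded and spans $W$, so it is a lattice. For $B\in M(\O)$ we have $\rho(B)v_a\in v_{Ba}+\Lambda$, and it follows that $\rho(B)\Lambda\subset\Lambda$.

By \eqref{eq:cong}, the matrix $(v_a(P_b))$ is congruent to the identity modulo $\sigma^3$. Hence $W=\bigoplus\bk v_a\oplus W'$, where $W'$ is the annihilator of the forms $P_b$. By \eqref{eq:cong} again, $x(P_b)\in\sigma^3\O$ for $x\in\Lambda$. So $\Lambda=\bigoplus\sigma^3\O v_a\oplus\Lambda'$, with $\Lambda'=\Lambda\cap W'$. We are in the situation of lemma \ref{lem:balls}, with
$$J=\Lambda+\sum_a\sigma^2\fm\,v_a,\qquad\cN=\bigcup_{a\in X}H(v_a+J).$$
Moreover
\begin{equation}\label{eq:action}
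\rho(B)(v_a+J)\subset v_{Ba}+J\qquad\text{for }B\in M(\O),\ a\in X.
\end{equation}

Put $U=v+J$. Let $\phi$ be the linear form which vanishes on $W'$ and is equal to $1$ on each $v_a$, $a\in X$. It maps $v_a+J$ into $1+\sigma^2\O$, so $\phi\in\cN^\circ$. By \eqref{eq:action} and homogeneity, for all non-zero $A\in M$ and all $u\in U$,
\begin{equation}\label{eq:phi}
\rho(A)u\in\cN\qquad\text{and}\qquad|\phi(\rho(A)u)|=\|A\|^N.
\end{equation}

The sets $H\rho(g)U$, for $g\in\PGL(n,\bk)$, are compact and open in $\S_H(W)$. We call them \emph{cells}. Let $L$ be the stabilizer of $e$ in $\PGL(n,\O)$. It is a compact open subgroup.

\begin{lemma}\label{lem:cells}
The cells of $g$ and $g'$ are equal if $gL=g'L$. Otherwise their images in $\P(W)$ are disjoint.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:action}. The cones $\bk^*(v_a+J)$, $a\in X$, are pairwise disjoint, since $a$ is the index of the unique largest coordinate along the $v_b$. So if $\|g\|=1$ and $\rho(g)U$ meets $\bk^*U$, then $ge=e$. If $g$ were singular modulo $\varpi$, some $B$ of norm $1$ would satisfy $\|Bg\|<1$. This would give $Be=Bge=0$, which is false. So $g$ defines an element of $L$.
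\end{proof}

For $\Sigma\subset\PGL(n,\bk)$, put
$$\Omega_\Sigma=\bigcup_{g\in\Sigma}H\rho(g)U.$$
We write $\Omega_{\max}$ for the union of all cells. By the lemma, sending the cell of $g$ to $go$ defines a locally constant equivariant map $\pi$ from $\Omega_{\max}$ onto the vertices of the building of $\PGL(n,\bk)$.

\subsection{Duality}

We can now prove that every union of cells is convex. The minimization in the first step is modelled on the minimal vectors of Kempf and Ness \cite{kn}.

\begin{theorem}\label{the:duality}
For every non-empty $\Sigma\subset\PGL(n,\bk)$, the set $\Omega_\Sigma$ is a domain. For all $x,y\in\Omega_\Sigma$,
$$0\leq d_{\Omega_\Sigma}(x,y)-2N\dist(\pi(x),\pi(y))\leq1+12\log_q|\sigma|^{-1}.$$
\end{theorem}

\begin{proof}
The set $\Omega_\Sigma$ is open. It is proper because it is contained in $\cN$.

\emph{First step: $\Omega_{\max}$ is convex.} Let $x$ belong to its bidual. For $B\neq0$ in $M$, the map $\rho(B)$ sends $\Omega_{\max}$ into $\cN$, by \eqref{eq:phi}. So $\psi\circ\rho(B)\in\Omega_{\max}^\circ$ for all $\psi\in\cN^\circ$, and lemma \ref{lem:balls} gives $\rho(B)x\in\cN$. In particular $\phi(\rho(B)x)\neq0$. By compactness, $|\phi(\rho(B)x)|/\|B\|^N$ has a positive lower bound. As $|\det g|\leq\|g\|^n$, so does the function
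$$g\longmapsto|\phi(\rho(g)x)|\,|\det g|^{-N/n}$$
on $\GL(n,\bk)$. Its values lie in $q^{\Z/n}$, so it has a minimum. The bidual is invariant under $H\rho(\GL(n,\bk))$. We may therefore assume that the minimum is attained at $g=1$, and that $x\in v_a+J$ for some $a\in X$. If $A_a\in\GL(n,\O)$, then $\rho(A_a^{-1})x\in U$ by \eqref{eq:action}, and we are done.

Suppose that $A_a$ is singular modulo $\varpi$. Choose $\kappa\in\GL(n,\O)$ such that the last row of $\kappa A_a$ vanishes modulo $\varpi$, and put $D=\diag(1,\ldots,1,\varpi^{-1})\,\kappa$. For $y$ in the bidual, let
$$r(y)=\phi(\rho(D)y)/\phi(y)\in H.$$
The matrix $\varpi D$ is integral and sends $a$ to $0$, so $\rho(\varpi D)x\in J$. Together with minimality, this gives
$$q^{N/n}\leq|r(x)|\leq|\sigma|^2q^N.$$
On the other hand $\|D\|=q$ and $\|D^{-1}\|=1$, so that $\|Dg\|/\|g\|$ is always $1$ or $q$. By \eqref{eq:phi},
$$|r(y)|\in\{1,q^N\}\qquad\text{for }y\in\Omega_{\max}.$$
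This gap allows us to separate $x$ from $\Omega_{\max}$. Since $1\notin\fm$, there is $b\in H\cap\O$ with $1+b\notin H$, and necessarily $|b|>\delta$. Consider
$$\psi=\phi+\frac{b}{r(x)}\,\phi\circ\rho(D).$$
For $y\in\Omega_{\max}$ we have $\psi(y)=\phi(y)(1+t)$, with $t=b\,r(y)/r(x)\in H$. Either $|t|\leq q^{-N/n}\leq\delta$, or $|t|\geq\delta|\sigma|^{-2}\geq\delta^{-1}$. In both cases $1+t\in H$ by \eqref{eq:delta}. So $\psi\in\Omega_{\max}^\circ$. But $\psi(x)=\phi(x)(1+b)\notin H$, a contradiction.

\emph{Second step: removing cells.} Let $x\in\Omega_{\max}\setminus\Omega_\Sigma$. Translating $x$ and $\Sigma$, we may assume $x\in U$. Then $\Sigma$ misses $L$. By the proof of lemma \ref{lem:cells}, $\Omega_\Sigma$ is contained in the union of the sets $H(v_a+J)$ with $a\in X\setminus\{e\}$. Write $x=\sum x_av_a+x'$ with $x'\in W'$. Let $\psi$ vanish on $W'$, with
$$\psi(v_a)=1\quad(a\neq e),\qquad\psi(v_e)=-x_e^{-1}\sum_{a\neq e}x_a\in\O.$$
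For $a\neq e$ it maps $v_a+J$ into $1+\sigma^2\O$. So $\psi\in\Omega_\Sigma^\circ$, whereas $\psi(x)=0$. With the first step, this proves that $\Omega_\Sigma$ is convex.

\emph{Third step: the distance.} We may assume $x\in U$ and $y\in\rho(g)U$. By \eqref{eq:phi}, the forms $\phi$ and $\phi\circ\rho(g^{-1})$ give a cross-ratio of absolute value $\|g\|^N\|g^{-1}\|^N$. Conversely, let $\psi\in\Omega_\Sigma^\circ$. It has no zero on $x+\Lambda$, and each $v_a+J$ is contained in $\sigma^{-3}\Lambda$. So \eqref{eq:nozero} and \eqref{eq:action} give $|\psi(y)/\psi(x)|\leq|\sigma|^{-3}\|g\|^N$. Exchanging $x$ and $y$, we obtain
$$0\leq h_{\Omega_\Sigma}(x,y)-N\dist(o,go)\leq6\log_q|\sigma|^{-1},$$
and \eqref{eq:dh} concludes.
\end{proof}

\section{Homogeneous and divisible convex sets}

\subsection{Transitivity}

In the first model, $U$ is a group. This leads to our main result.

\begin{theorem}\label{the:main}
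Let $\bk$ be a non-archimedean local field, $H$ an open subgroup of finite index in $\bk^*$, and $n\geq2$. There are a vector space $W$, a closed embedding $\rho:\PGL(n,\bk)\to\GL(W)/H$, a compact subgroup $K$ of $\GL(W)/H$ commuting with its image, and an integer $N\geq1$, with the following property.

For every closed subgroup $\Gamma$ of $\PGL(n,\bk)$, there is an open proper $H$-convex set $\Omega_\Gamma\subset\S_H(W)$ such that:
\begin{enumerate}
\item $\Gamma\times K$ acts transitively on $\Omega_\Gamma$, by isometries;
\item $\Gamma$ acts properly and cocompactly on $\Omega_\Gamma$;
\item there is a $\Gamma$-equivariant map $\pi$ from $\Omega_\Gamma$ onto the orbit $\Gamma o$ in the building such that $d_{\Omega_\Gamma}(x,y)-2N\dist(\pi(x),\pi(y))$ is bounded in terms of $\bk$ and $H$ only.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the first model. Theorem \ref{the:duality} shows that $\Omega_\Gamma$ is a domain and gives (3). The cells of $\Omega_\Gamma$ are compact and open, and $\Gamma$ permutes them transitively, with compact stabilizers. This gives (2). In the case $\Gamma=\PGL(n,\bk)$ it shows that $\rho$ is a proper map, hence a closed embedding.

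The entries of $A^{\otimes N}$ are all the monomials of degree $N$ in the entries of $A$. So $\ev_A\mapsto A^{\otimes N}$ identifies $W$ with a subalgebra of $\End((\bk^n)^{\otimes N})$, the Schur algebra. Then $v=1$, and $\rho(A)$ is left multiplication by $A^{\otimes N}$. Let $\mathcal A$ be the $\O$-algebra spanned by the $A^{\otimes N}$, $A\in M(\O)$. In this model, two matrices of norm $1$ are equivalent when they are proportional modulo $\varpi$. This relation is compatible with multiplication on both sides, so $\Lambda$ is a two-sided ideal of $\mathcal A$. It contains $\sigma^3\mathcal A$, and $J\subset\Lambda+\sigma^2\mathcal A$. Hence $J\cdot J\subset\Lambda\subset J$.

As $q-1$ divides $N$, equivalent matrices have the same $N$-th tensor power modulo $\varpi$. So the elements of $J$ have their entries in $\varpi\O$. The geometric series now shows that $U=1+J$ is a compact multiplicative group. Let $K$ be the image in $\GL(W)/H$ of its action by right multiplication. It commutes with $\rho$, and the cells are $K$-orbits. This proves (1).
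\end{proof}

\subsection{Links with the buildings}

The discs of \cite{guilloux} lie over a tree. Here is the corresponding statement in every rank.

\begin{cor}\label{cor:semisimple}
Let $G$ be a connected semisimple $\bk$-group. There is a domain, homogeneous under the product of $G(\bk)$ with a compact group, which admits a $G(\bk)$-equivariant quasi-isometry to the Bruhat--Tits building of $G$.
\end{cor}

\begin{proof}
Embed $G$ in some $\PGL(n)$ and take $\Gamma=G(\bk)$. The compact group $\Gamma\cap L$ fixes a point $z$ of the building of $G$. Send the cell of $\gamma$ to $\gamma z$. The image is cobounded. By the Cartan decomposition \cite{bt}, $\Gamma=C\,S(\bk)\,C$, with $C$ a compact set and $S$ a maximal split torus. For $s\in S(\bk)$, both $\dist(o,so)$ and the distance from $z$ to $sz$ are, up to bounded errors, norms of the valuation vector of $s$. These two norms are equivalent, and theorem \ref{the:main} concludes.
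\end{proof}

Recall that a discrete subgroup of $\Aut(\Omega)$ \emph{divides} $\Omega$ if it acts cocompactly. We can determine all dividing groups, and all large-scale geometries.

\begin{cor}\label{cor:groups}
Fix $\bk$ and $H$.
\begin{enumerate}
\item A topological group is isomorphic to a closed subgroup of $\Aut(\Omega)$ acting cocompactly, for some domain $\Omega$, if and only if it is isomorphic to a closed subgroup of some $\GL(n,\bk)$.
\item A group divides some domain if and only if it is isomorphic to a discrete subgroup of some $\GL(n,\bk)$.
\item A non-empty metric space is quasi-isometric to some domain if and only if it embeds quasi-isometrically in the building of some $\PGL(n,\bk)$.
\end{enumerate}
\end{cor}

\begin{proof}
The group $\GL(n,\bk)$ is closed in $\PGL(n+1,\bk)$, and $\PGL(W)$ is closed in $\GL(\End W)$. The conditions are necessary by proposition \ref{prop:building}. They are sufficient by theorem \ref{the:main} for (1) and (2), and by theorem \ref{the:duality} for (3).
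\end{proof}

For instance, every lattice in a semisimple group over $\bk$ divides a domain, whether it is uniform or not. This includes $\SL(2,\mathbf F_q[t])$ over $\mathbf F_q((t^{-1}))$, which is not finitely generated.

\subsection{The compact factor is needed}

The discs are homogeneous under $\PGL(2,\bk)$ alone. This persists for just two more values of $n$.

\begin{proposition}\label{prop:sharp}
Let $\bk$ have characteristic zero and let $n\geq2$. The group $\PGL(n,\bk)$ acts transitively, through an algebraic homomorphism to $\PGL(W)$, on a domain of positive dimension in some $\S_H(W)$ if and only if $n\leq4$.
\end{proposition}

\begin{proof}
For $n=2$ we have the discs. For $n=3,4$, take $H=\bk^*$ and the set of anisotropic quadratic forms on $\bk^n$. It is cut out by the evaluations at non-zero vectors, so it is convex and proper. It is open by compactness of $\P(\bk^n)$. In these dimensions there is exactly one similarity class of anisotropic forms \cite[section 63]{omeara}, whence transitivity.

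Let $n\geq5$, and suppose that $\Omega$ is such a domain. Then $\dim W\leq n^2$, and $W$ is a non-trivial $\SL(n)$-module. Let $(\psi_i)$ be a basis of $W^*$ in $\Omega^\circ$, and let $x\in\Omega$. Applying \eqref{eq:nozero} to the forms $\psi_i\circ g$, we get $\|gx\|\geq c_x\|g\|_{\End W}$ for all $g\in\SL(n,\bk)$, with $c_x>0$. Let $g$ go to infinity along a strictly dominant cocharacter which separates the weights of $W$. We find that the projection onto the top weight space has no zero on $\Omega$. This space is the highest weight space of a non-trivial isotypic component $E^m$. Thus, if $x_1,\ldots,x_m\in E$ are the components of $x$, the highest weight coordinates of $gx_1,\ldots,gx_m$ never vanish together.

For $n\geq5$, the non-trivial irreducible $\SL(n)$-modules of dimension at most $n^2$ are, up to duality, the five below \cite[section 3]{sk}. Duality amounts to replacing $g$ by ${}^tg^{-1}$. We use $m\dim E\leq n^2$.
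\begin{itemize}
\item \emph{Quadratic forms.} Then $m=1$ and $x_1$ is anisotropic, which is impossible for $n\geq5$.
\item \emph{Alternating bilinear forms.} Then $m\leq2$, and the $x_i$ vanish on no common plane. But for $u\neq0$, the equations $x_i(u,u')=0$ have a solution $u'\notin\bk u$.
\item \emph{Alternating trilinear forms, $n=6,7,8$.} Then $m=1$, and $x_1$ vanishes on no independent triple. This is excluded in the same way.
\item \emph{Traceless matrices.} Then $m=1$, and $\xi(x_1u)\neq0$ for every non-zero vector $u$ and non-zero linear form $\xi$ with $\xi(u)=0$. But some $\xi\neq0$ kills both $u$ and $x_1u$.
\item \emph{Linear forms.} The $x_i$ have no common non-trivial zero, so $m=n$, $W=M$ and $x$ is invertible. But $\SL(n,\bk)$ meets every linear hyperplane of $M$: reduce its equation to $\sum c_ig_{ii}=0$ by elementary operations, and take a signed cyclic permutation matrix. So the orbit of $x$ meets every hyperplane, and $\Omega^\circ$ is empty.
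\end{itemize}
Each case gives a contradiction.
\end{proof}

\section{The group of automorphisms}

\subsection{Transformations preserving convexity}

In \cite[section 6]{guilloux}, the convex structure of a disc is encoded by a multiplicative distance, which is defined using the conic at infinity. For an arbitrary domain we use the convex subsets themselves. Say that a bijection $T$ of $\Omega$ \emph{preserves convexity} if $T$ and $T^{-1}$ send convex subsets of $\Omega$ to convex subsets. No continuity is assumed. For such maps in the real case, see \cite{afm}.

\begin{theorem}\label{the:rigid}
Let $\Omega\subset\S_H(W)$ be a domain, with $\dim W\geq3$, viewed in $\P(W)$. Every bijection $T$ of $\Omega$ which preserves convexity is induced by a semilinear automorphism of $W$. If $\bk=\Q_p$, it is projective and belongs to $\Aut(\Omega)$.
\end{theorem}

\begin{proof}
For $\psi\neq0$, put $D_\psi=\{x\in\Omega:\psi(x)\in H\}$. Call a subset \emph{extremal} if, for some $x\in\Omega$, it is maximal among the convex subsets of $\Omega$ which miss $x$. The map $T$ permutes the extremal subsets, and each of them is some $D_\psi$.

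Conversely, $D_\psi$ is extremal whenever $\psi$ vanishes at a point $x\in\Omega$. Indeed, suppose $D_\psi\subset D_\chi$ and $\chi(x)\notin H$. If $\psi(u)\in H$, then $x+hu\in D_\psi$ for all small $h\in H$, so $\chi(x)+h\chi(u)\in H$. This forces $\chi(x)=0$ and $\chi(u)\in H$. As $\chi$ maps the affine hyperplane $\{\psi=1\}$ into $H$, it belongs to $H\psi$. So $D_\chi=D_\psi$.

If $H=\bk^*$, the extremal subsets are therefore the complements of the non-empty hyperplane sections of $\Omega$, and $T$ permutes these sections.

Assume $H\neq\bk^*$. Let $O$ be an open neighbourhood of $x\in\Omega$ in $\P(W)$, and let $y\in\S_H(W)$ project outside $O$. Choose $z\in\Omega$ off the line $(xy)$, and $\psi$ with $\psi(z)=0$, $\psi(x)\in H$ and $\psi(y)\in\bk^*\setminus H$. The last condition is open in $y$. By compactness, a finite intersection of extremal subsets contains $x$ and lies in $O$. So the extremal subsets generate the topology, and $T$ is a homeomorphism. The boundary of $D_\psi$ in $\Omega$ is $\Omega\cap\ker\psi$. Hence $T$ again permutes the hyperplane sections.

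By lemma \ref{lem:local} of the annex, $T$ is induced by a semilinear map $g$. If $\bk=\Q_p$, then $g$ is linear, and it remains to see that a multiple of $g$ preserves $\Omega$ in the $H$-sphere. We may assume $H\neq\bk^*$. Write $gx=\epsilon(x)T(x)$ in $\S_H(W)$, with $\epsilon(x)\in\bk^*/H$. Given distinct $x,y\in\Omega$, choose $z\in\Omega$ off the line $(xy)$, and $\psi$ with $\psi(z)=0$ and $x,y\in D_\psi$. Then $T(D_\psi)$ is some $D_\chi$. Comparing boundaries, we see that $\chi\circ g$ is proportional to $\psi$. Evaluating at $x$ and $y$ gives $\epsilon(x)=\epsilon(y)$. So $\epsilon$ is constant, as required.
\end{proof}

\subsection{Prescribing the group}

The domains of theorem \ref{the:main} have the extra automorphisms $K$. If we only ask for cocompactness, the second model allows us to remove all extra automorphisms.

\begin{theorem}\label{the:exact}
Let $G$ be a non-trivial connected adjoint semisimple $\bk$-group. Let $\Gamma\subset G(\bk)$ be a Zariski dense subgroup whose projection to each $\bk$-simple factor is unbounded. Assume that $\Gamma$ is open, or that it is discrete and finitely generated. Then there is a domain $\Omega$ with $\Aut(\Omega)=\Gamma$, on which $\Gamma$ acts cocompactly.

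If $\bk=\Q_p$, then $\Gamma$ is the group of all bijections of $\Omega$ which preserve convexity.
\end{theorem}

When $G$ has no anisotropic factor, this applies to $G(\bk)$ and to its uniform lattices. For these groups $\Omega$ is quasi-isometric to the building of $G$, as in corollary \ref{cor:semisimple}. We begin with a consequence of the hypotheses on $\Gamma$.

\begin{lemma}\label{lem:bounded}
In an algebraic representation of $G$ over $\bk$, a vector with bounded $\Gamma$-orbit is fixed by $G$.
\end{lemma}

\begin{proof}
The span $E$ of the orbit is $G$-stable by Zariski density, and the image of $\Gamma$ in $\GL(E)$ is bounded. Let $G'$ be the product of the $\bk$-simple factors acting non-trivially on $E$. The morphism $G'\to\GL(E)$ has finite kernel, so it is proper on $\bk$-points. Hence the projection of $\Gamma$ to $G'$ is bounded, and $G'$ is trivial.
\end{proof}

Let $P$ be a minimal parabolic $\bk$-subgroup and $\cF=G/P$. We use the following standard facts (see \cite{borel,demazure}). The group $G(\bk)$ is transitive on $\cF(\bk)$. The orbit of the base point under the opposite unipotent radical is a dense open affine space over $\bk$. Since $P$ contains no simple factor, $G$ acts faithfully on $\cF$, as a group scheme. The group $\widetilde G$ of $\bk$-automorphisms of $G$ acts on $\cF$, and it contains $G(\bk)$ with finite index.

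Embed $\cF$ in $\P^{n-1}$ by the complete linear system of a very ample power of its anticanonical bundle. Then $G$ becomes a closed subgroup of $\PGL(n)$. The group $\widetilde G$ becomes a subgroup of $\PGL(n,\bk)$ acting on $G$ by conjugation, and $G(\bk)$ is open in it. Let $\lambda$ be a cocharacter defining $P$. As the dense orbit above spans $\P^{n-1}$, the base point is the whole top weight space of $\lambda$. It follows that each point of $\cF(\bk)$ is the attracting eigenline of a proximal element of $G(\bk)$, that is, one with a unique eigenvalue of maximal absolute value, counted with multiplicity.

\begin{lemma}\label{lem:generic}
For a suitable $\bk'$ and a suitable basis of $\bk^n$, there is a vector $w$ as in the second model, with $[w]\in\cF(\bk')$, such that the groups $L$ form a basis of neighbourhoods of $1$ in $\PGL(n,\bk)$ as $j\to\infty$.
\end{lemma}

\begin{proof}
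Let $r\geq2n+3$. Consider the tuples $(w_i)_{i\in\Z/r\Z}$ in $\cF^r$ such that any $n$ of the $w_i$ are independent and, for each $s\neq0$, no projective map sends $w_i$ to $w_{i+s}$ for all $i$. The first condition defines a non-empty Zariski open set. On this set, a projective map as in the second condition is determined by $w_0,\ldots,w_n$ and $w_s,\ldots,w_{s+n}$. So the second condition is open for each $s$. It can be achieved by moving one of the remaining points. As $\cF^r$ is irreducible, our tuples form a dense open set.

Let $\bk'$ be unramified of degree $r$, and let $\tau$ generate its Galois group. The tuples $(\tau^iz)_i$, $z\in\cF(\bk')$, are Zariski dense in $\cF^r$. Indeed this holds for an affine space, because $\bk'\otimes\bk'\simeq\bk'^r$. Choose $w$ such that $(\tau^i[w])_i$ is one of our tuples. Its coordinates are independent over $\bk$. After a change of basis, they form an $\O$-basis of the intersection of their $\bk$-span with $\O'$, and then their residues are independent.

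The compact open groups $L$ decrease with $j$. An element of their intersection sends $[w]$ to some $\tau^s[w]$, hence $\tau^i[w]$ to $\tau^{i+s}[w]$ for all $i$. So $s=0$, and this element is the identity.
\end{proof}

\begin{proof}[Proof of theorem \ref{the:exact}]
Take $w$ as in lemma \ref{lem:generic}. If $\Gamma$ is open, choose $j$ such that $\widetilde G\cap L\subset\Gamma$. If $\Gamma$ is discrete, choose $j$ such that
\begin{equation}\label{eq:small}
\Gamma\cap\gamma^{-1}L\gamma L=\{1\}
\end{equation}
for all $\gamma$ in a finite symmetric generating set. Section \ref{sec:orbit} provides $W$, $\rho$, $v$ and a domain $\Omega_\Gamma$.

Let $W_G\subset W$ be the span of the $\ev_y$ with $[y]\in\cF(\bk)$. It is stable under $\widetilde G$ and has dimension at least $3$. A form vanishing on $\cF(\bk)$ vanishes on $\cF$, hence at $w$. So $v\in W_G$. Therefore
$$\Omega=\Omega_\Gamma\cap W_G$$
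is non-empty. Restricting linear forms, we see that it is a domain in $\S_H(W_G)$. The group $\Gamma$ acts cocompactly on it, since $U\cap W_G$ is compact. The Veronese map embeds $\cF$ in $\P(W_G)$, so we may regard $G$ and $\widetilde G$ as subgroups of $\PGL(W_G)$. Put $A=\Aut(\Omega)$.

\emph{First step: $A$ normalizes $G$.} By proposition \ref{prop:building}, $A$ acts properly, so $A/\Gamma$ is compact. The quotient of a reductive group by a closed reductive subgroup is affine \cite{richardson}. Hence $G$ is the stabilizer of a vector $z$ in some representation of $\PGL(W_G)$. The orbit $Az$ is compact and $\Gamma$-invariant. By lemma \ref{lem:bounded}, $G$ fixes $az$ for every $a\in A$. So $a^{-1}Ga=G$.

\emph{Second step: $A\subset\widetilde G\cap\Gamma L$.} Let $a\in A$, and let $g\in\widetilde G$ induce the same automorphism of $G$. Then $g^{-1}a$ centralizes $G(\bk)$. A proximal element with attracting line $[y]\in\cF(\bk)$ is proximal on $W_G$, with attracting line $[\ev_y]$. So $g^{-1}a$ fixes all these lines. They are Zariski dense in an irreducible variety, so they lie in a single eigenspace, and they span $W_G$. Hence $a=g$. Since $[\rho(g)v]$ lies in the projection of $\Omega_\Gamma$, lemma \ref{lem:cells} gives $g\in\Gamma L$.

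\emph{Third step: $A=\Gamma$.} We have $A=\Gamma C$, with $C=A\cap L$. If $\Gamma$ is open, then $C\subset\Gamma$ by the choice of $j$. Suppose that $\Gamma$ is discrete. Let $\gamma$ be one of the generators and $g\in C$. Write $g\gamma=\gamma'l$, with $\gamma'\in\Gamma$ and $l\in C$. Then $\gamma^{-1}\gamma'\in\gamma^{-1}L\gamma L$, so $\gamma'=\gamma$ by \eqref{eq:small}. Thus $\gamma^{-1}g\gamma\in C$, and $\Gamma$ normalizes the bounded group $C$. Apply lemma \ref{lem:bounded} to the conjugation action on $\End(M)$, which contains $\PGL(n,\bk)$. We find that $C$ centralizes $G$. As $C\subset\widetilde G$, it is trivial.

The last assertion follows from theorem \ref{the:rigid}.
\end{proof}

\section*{Conclusion}

Once the dimension is free, acting cocompactly on a convex set over $\bk$ imposes nothing on a group beyond being closed and linear. Restrictions on dividing groups like those of the real theory must therefore involve the dimension, or some further geometric hypothesis. We leave two questions open.

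Our degree $N$ is large, and we have not tried to optimize it. What is the smallest dimension of a domain divided by a given lattice, and which groups divide a domain in the plane?

Proposition \ref{prop:sharp} deals only with $\PGL(n)$. Which other semisimple groups are transitive on a domain without the help of a compact factor?

\section*{Annex: Collineations of open sets}

\setcounter{theorem}{0}
\renewcommand\thetheorem{A.\arabic{theorem}}

Local forms of the fundamental theorem of projective geometry are known, see for instance \cite{shiffman,mccallum}. For completeness we prove the one used above.

\begin{lemma}\label{lem:local}
Let $d\geq2$, and let $T:\Omega\to\Omega'$ be a bijection between non-empty open subsets of $\P^d(\bk)$. If $T$ and $T^{-1}$ send hyperplane sections to hyperplane sections, then $T$ is induced by a semilinear automorphism.
\end{lemma}

\begin{proof}
Both $T$ and $T^{-1}$ preserve the relation ``$y$ lies in the span of $x_1,\ldots,x_r$''. The set $\Omega$ contains a projective frame. So we may assume that it contains the standard frame $e_0,\ldots,e_d,[1:\cdots:1]$, and that $T$ fixes this frame. Choose a non-zero ideal $I\subset\varpi\O$ such that $\Omega$ contains $B=\{[x_0:\cdots:x_d]:x_i\in1+I\}$.

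For $x\in B$, the ratio $x_i/x_l$ describes the hyperplane spanned by $x$ and the $e_m$, $m\neq i,l$. So the same ratio for $T(x)$ is $f_{il}(x_i/x_l)$, for a function $f_{il}:1+I\to\bk^*$ with $f_{il}(1)=1$. For distinct $i,l,m$ we have $f_{il}(s)f_{lm}(t)=f_{im}(st)$. Hence all these functions are equal to one homomorphism $f$, and $T(x)=[f(x_0):\cdots:f(x_d)]$ on $B$. In particular $f$ is injective.

Put $g(s)=f(1+s)-1$. For fixed $\lambda\in\bk$, the points $[1:1+s:1+\lambda s:1:\cdots:1]$ lie on a line through $[1:\cdots:1]$. So $\theta(\lambda)=g(\lambda s)/g(s)$ does not depend on the choice of $s\neq0$ with $s,\lambda s\in I$. The map $\theta$ is multiplicative, and $g=c\,\theta$ on $I$ for a constant $c\neq0$. For $x,y\in1+I$,
$$f(x)-f(y)=f(y)\,g\Big(\frac{x-y}{y}\Big)=c\,\theta(x-y)\,\frac{f(y)}{\theta(y)}.$$
Exchanging $x$ and $y$ gives $f(y)/\theta(y)=-\theta(-1)f(x)/\theta(x)$ whenever $x\neq y$. Using a third point, we see that $f/\theta$ is constant, hence equal to $1$. Thus $\theta(x)-\theta(y)=c\,\theta(x-y)$. Applied to the three points $1+s$, $1$ and $1-t$, this shows that $\theta$ is additive on $I$, and then on $\bk$ by scaling. So $\theta$ is a field endomorphism, and $T$ acts on $B$ by applying $\theta$ to the coordinates.

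Any $x\in\Omega$ lies on two distinct lines, each of which meets $B$ in at least two points. Their images span two distinct lines, both containing $T(x)$ and $\theta(x)$. So $T(x)=\theta(x)$. Finally $\Omega'$ is open, so $\theta(\bk)$ is an open subfield, which must be $\bk$.
\end{proof}

\end{document}
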